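\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Mf}{\mathfrak{M}}
\newcommand{\Nf}{\mathfrak{N}}
\newcommand{\FO}{\mathsf{FO}}
\newcommand{\ML}{\mathsf{ML}}
\newcommand{\MLCK}{\mathsf{ML}[\mathsf{CK}]}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{proviso}{Proviso}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{Free Trees and Common Knowledge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Canavoi and Otto showed that epistemic logic with common knowledge
is the bisimulation invariant fragment of first-order logic over
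common knowledge structures, and also over the finite ones.
We give a short, self-contained proof of both statements.
It retains the passage to acyclic Cayley structures, but plays the
first-order game in their ultraproducts. There the only invariant
needed is a finite tree of worlds whose edges are labelled by sets of
agents.
\end{abstract}

\tableofcontents

\section{Introduction}

A modal formula cannot distinguish bisimilar worlds. Characterisation
theorems supply a converse: within some classical logic, whatever
respects bisimulation can be said modally. The prototype compares basic
modal logic $\ML$ with $\FO/{\sim}$, the first-order formulae $\phi(x)$
that are invariant under bisimilarity~$\sim$.

\begin{theorem}[van Benthem~\cite{Benthem}, Rosen~\cite{Rosen}]
$\ML\equiv\FO/{\sim}$ over all Kripke structures, and over all finite
Kripke structures.
\end{theorem}

The classical case is usually proved with saturated models, and the
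finite case with locality arguments. Dawar and Otto~\cite{DO} used
locality to treat \emph{epistemic} structures, where every agent's
accessibility relation is an equivalence. \emph{Common knowledge} adds,
for each set of agents, the equivalence generated by the relations of
its members. The resulting CK-structures resist both methods. Their
class is not closed under elementary extensions, and a connected
CK-structure has Gaifman diameter at most~$1$. Nevertheless the modal
logic $\MLCK$ of common knowledge has the expected characterisation.

\begin{theorem}[Canavoi--Otto~\cite{CO17,CO}]\label{main}
$\MLCK\equiv\FO/{\sim}$ over all CK-structures, and over all finite
CK-structures.
\end{theorem}

The proof in~\cite{CO}, the only one we know of, has two parts (for the
wider context see~\cite[Section~2.3.5]{Otto26}). The first replaces a
CK-structure by a bisimilar one that is built on a group, has large
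multiplicities and has no short cycles of cosets. The second and much
longer part wins the Ehrenfeucht--Fra\"\i ss\'e game on such structures.
It passes to dual hypergraphs, bounds the size of convex closures by
results from~\cite{Otto12}, and maintains matching tree decompositions
of these closures. Its responses come from a freeness theorem, which in
turn rests on Canavoi's theory of coset paths~\cite{Ca19}.

We keep the first part and replace the second by four short lemmas.
Say that two worlds are \emph{$\alpha$-far} if they are not joined by
any finite walk whose steps each use a proper subset of the set $\alpha$
of agents. Grow a finite tree of worlds, where a new world may be
attached by an $\alpha$-edge only if it is $\alpha$-far from all earlier
ones. In an ultraproduct of increasingly acyclic and rich structures,
\begin{itemize}
\item[--] the labels of such a tree determine all relations between its
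  nodes;
\item[--] the tree can be grown to include any given world;
\item[--] every step of growth can be copied in a second such
  ultraproduct.
\end{itemize}
This is a back-and-forth system. The second point takes the place of
convex closures and is an immediate induction on~$|\alpha|$. The third
takes the place of the freeness theorem and follows from the first two.
The ultraproducts are infinite and in general are not CK-structures.
This does no harm, since bisimulation invariance is only ever applied to
their factors.

\paragraph*{Sources.}
Section~\ref{cayleysec} is a compact account of known constructions,
included so that no part of the work is left to a citation. The groups
are Otto's~\cite{Otto12,Otto24}, who extends an idea of
Biggs~\cite{Biggs}. Their use for CK-structures, and the r\^oles of
acyclicity, richness and freeness, come from~\cite{CO}. The closest
relative of our trees is in the work of Baudisch, Martin-Pizarro and
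Ziegler on right-angled buildings~\cite{BMZ}, which include the
tree-like CK-frames. The idea of analysing a saturated model through
steps that cannot be split into steps of smaller type, added one at a
time, is found there. We use none of their results. Apart from
elementary modal logic, the proof relies only on the three textbook
facts in Section~\ref{toolsec}.

\section{Basics}

\subsection{CK-structures, modal logic and bisimulation}

Fix a finite non-empty set $\Gamma$ of agents and a finite set $I$ of
basic propositions. The letters $\alpha,\beta,\gamma$ range over subsets
of~$\Gamma$, and we write $a$ for $\{a\}$ in subscripts. By a
\emph{structure} we always mean
\[
\Mf=(W,(R_\alpha)_{\alpha\subseteq\Gamma},(P_i)_{i\in I}),
\]
where $P_i\subseteq W$, each $R_\alpha$ is an equivalence relation
on~$W$, and $R_\emptyset$ is equality. The \emph{$\alpha$-class} of a
world $w$ is its $R_\alpha$-class $[w]_\alpha$, and a \emph{class} is an
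$\alpha$-class for some~$\alpha$. We call $\Mf$ \emph{connected} if $W$
is a single $\Gamma$-class. It is a \emph{CK-structure} if each
$R_\alpha$ is the equivalence relation generated by the $R_a$ with
$a\in\alpha$.

\emph{Modal formulae} are built from the basic propositions by boolean
connectives and operators $\Diamond_\alpha$, where
$\Diamond_\alpha\psi$ holds at $w$ if $\psi$ holds somewhere in
$[w]_\alpha$. Over CK-structures this is the logic $\MLCK$. We identify
modal formulae with their standard first-order translations. For pointed
structures, $\equiv^\ML$ and $\equiv^\ML_n$ denote agreement on all
modal formulae and on those of nesting depth at most~$n$. Likewise
$\equiv$ and $\equiv_q$ denote agreement on all first-order formulae
$\phi(x)$ and on those of quantifier rank at most~$q$. Up to logical
equivalence there are only finitely many formulae of either bounded
kind.

A \emph{bisimulation} is a relation between the worlds of two structures
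such that related worlds $w,v$ satisfy the same basic propositions and,
for every $\alpha$, each world of $[w]_\alpha$ is related to one of
$[v]_\alpha$ and vice versa. We write $\Mf,w\sim\Nf,v$ if some
bisimulation relates $w$ to~$v$. This implies $\Mf,w\equiv^\ML\Nf,v$.
Between CK-structures it makes no difference if only singletons $\alpha$
are considered.

\begin{definition}
Let $\G$ be a group generated by a set $E$ of non-trivial involutions,
partitioned into non-empty sets $E_a$ for $a\in\Gamma$. Put
$E_\alpha:=\bigcup_{a\in\alpha}E_a$ and let $\G_\alpha$ be the subgroup
generated by~$E_\alpha$. A \emph{Cayley structure} on $\G$ is a
structure with universe $\G$ whose $\alpha$-classes are the cosets
$g\G_\alpha$.
\end{definition}

Cayley structures are connected CK-structures, because $\G_\Gamma=\G$
and $\G_\alpha$ is generated by the $\G_a$ with $a\in\alpha$.

\subsection{Acyclicity and richness}

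The following are convenient forms of coset acyclicity~\cite{Otto12}
and of richness~\cite{CO}.

\begin{definition}
Let $n\geq2$. A structure is \emph{$n$-acyclic} if
\begin{itemize}
\item[(A1)] $R_\alpha\cap R_\beta=R_{\alpha\cap\beta}$ for all
  $\alpha,\beta$;
\item[(A2)] whenever $3\leq m\leq n$ and $(D_i)_{i\in\Z_m}$ are classes
  with $D_i\cap D_{i+1}\neq\emptyset$ for all~$i$, there is an $i$ with
  $D_{i-1}\cap D_i\cap D_{i+1}\neq\emptyset$.
\end{itemize}
It is \emph{$n$-rich} if, for all $a\in\Gamma$, a modal formula that
holds somewhere in an $a$-class holds in at least $n$ worlds of that
class. It is \emph{acyclic}, or \emph{rich}, if it has the respective
property for every~$n$.
\end{definition}

Each of these properties is expressed by a set of first-order sentences,
and so is connectedness.

\subsection{Tools from classical model theory}\label{toolsec}

We use the following facts about structures in a finite relational
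vocabulary; see, e.g., \cite{CK,Hodges}.
\begin{itemize}
\item[--] \emph{\L o\'s's theorem.} A first-order formula holds in an
  ultraproduct of pointed structures if, and only if, the set of factors
  in which it holds belongs to the ultrafilter.
\item[--] \emph{Saturation.} An ultraproduct over a non-principal
  ultrafilter on a countable set is $\omega$-saturated: every set of
  formulae in one free variable, with finitely many parameters in all,
  is satisfiable in it if all its finite subsets are.
\item[--] \emph{Back and forth.} Suppose that every member of a family
  of finite partial isomorphisms between two structures can be extended,
  within the family, to cover any given element of either structure.
  Then its members preserve all first-order formulae.
\end{itemize}

\section{Acyclicity and free trees}

We first construct $n$-acyclic and $n$-rich companions of
CK-structures. Then we study the fully acyclic structures that arise as
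their limits.

\subsection{Acyclic Cayley structures}\label{cayleysec}

Let $E$ be a set partitioned into non-empty sets $E_a$. An
\emph{$E$-graph} is an undirected loop-free multigraph with edge labels
from $E$, in which no vertex is incident with two edges of the same
label. A letter $e\in E$ acts on the vertices by swapping the two ends
of every $e$-edge and fixing all other vertices. Words over $E$ then act
from the right. The \emph{$\gamma$-components} of an $E$-graph are the
connected components that remain when all edges with labels outside
$E_\gamma$ are deleted.

The \emph{Cayley graph} of a group generated by non-trivial involutions
$E_\alpha$ has an $e$-edge between $g$ and $ge$ for all $g$ and all
$e\in E_\alpha$. Words over $E_\alpha$ act on it by right
multiplication. For $\gamma\subseteq\alpha$ its $\gamma$-components are
the left cosets of the subgroup generated by~$E_\gamma$.

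\begin{lemma}[after Otto~\cite{Otto12}]\label{group}
Let $n\geq2$, and let $H$ be an $E$-graph on which the letters act as
distinct non-trivial permutations. There is a group $\G$, generated by
$E$ as a set of non-trivial involutions, such that every word that is
trivial in $\G$ acts trivially on $H$ and the Cayley structures on $\G$
are $n$-acyclic. If $E$ and $H$ are finite, so is~$\G$.
\end{lemma}

\begin{proof}
We define groups $\G_\alpha$ with generators $E_\alpha$ by recursion
on~$|\alpha|$. Once $\G_\beta$ is defined, call any copy of its Cayley
graph a \emph{$\beta$-block}. A $\beta$-block inside an $E$-graph is a
whole $\beta$-component, since it is connected and each of its vertices
already has an edge of every label in~$E_\beta$. An
\emph{$\alpha$-chain} is an $E$-graph that is a union
$B_1\cup\dots\cup B_m$ of subgraphs, $1\leq m\leq n$, where
\begin{itemize}
\item[--] $B_i$ is a $\beta_i$-block for some
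  $\beta_i\subsetneq\alpha$;
\item[--] $B_i\cap B_{i+1}$ is a $(\beta_i\cap\beta_{i+1})$-block for
  $1\leq i<m$;
\item[--] $B_i$ and $B_j$ are disjoint if $|i-j|>1$.
\end{itemize}
Let $\G_\alpha$ be the permutation group generated by $E_\alpha$ on the
disjoint union of $H$ and all $\alpha$-chains, one of each isomorphism
type. Inductively, $\G_\alpha$ is finite if $E$ and $H$ are. We show by
induction on $|\alpha|$:
\begin{itemize}
\item[(a)] for $\gamma\subsetneq\alpha$, a word over $E_\gamma$ is
  trivial in $\G_\alpha$ if, and only if, it is trivial in $\G_\gamma$,
  so that $\G_\gamma$ is the subgroup of $\G_\alpha$ generated
  by~$E_\gamma$;
\item[(b)] the cosets in $\G_\alpha$ of the subgroups $\G_\gamma$,
  $\gamma\subseteq\alpha$, satisfy (A1) and (A2).
\end{itemize}
Then $\G:=\G_\Gamma$ is as required.

\medskip\noindent\emph{Proof of (a).}
``Only if'' holds because a $\gamma$-block is an $\alpha$-chain.
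Conversely, a word that is trivial in $\G_\gamma$ acts trivially on $H$,
on $\gamma$-blocks and on $\gamma$-chains. So it suffices to show that
every $\gamma$-component $K$ of an $\alpha$-chain $B_1\cup\dots\cup B_m$
is a $\gamma$-block or a $\gamma$-chain.

Call the $\gamma$-components of $B_i$ its \emph{pieces}. We apply the
induction hypothesis to~$\beta_i$. By~(a), the pieces of $B_i$ are
$(\gamma\cap\beta_i)$-blocks. By~(A1), a piece that meets the coset
$B_i\cap B_{i+1}$ meets it in a single
$(\gamma\cap\beta_i\cap\beta_{i+1})$-block, and this block lies within a
single piece of~$B_{i+1}$. So a piece of $B_i$ meets at most one piece
of $B_{i+1}$ and, symmetrically, at most one piece of~$B_{i-1}$. Hence
$K=K_j\cup\dots\cup K_k$, with one piece $K_i$ from each of some
consecutive~$B_i$. If $\gamma\subseteq\beta_i$ for one of these~$i$,
then $K_i$ is a $\gamma$-block and thus all of~$K$. Otherwise
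$\gamma\cap\beta_i\subsetneq\gamma$ throughout, and $K$ is a
$\gamma$-chain.

\medskip\noindent\emph{Proof of (b).}
Gluing a $\beta$-block to a $\gamma$-block along a
$(\beta\cap\gamma)$-block yields an $E$-graph: if a shared vertex has an
$e$-edge on both sides, then $e\in E_{\beta\cap\gamma}$ and the edge is
shared too.

For (A1) we need $\G_\beta\cap\G_\gamma\subseteq\G_{\beta\cap\gamma}$,
and may assume $\beta,\gamma\subsetneq\alpha$. Glue disjoint copies of
the Cayley graphs of $\G_\beta$ and $\G_\gamma$ along that of
$\G_{\beta\cap\gamma}$. The result is an $\alpha$-chain, so $\G_\alpha$
acts on it. An element $g\in\G_\beta\cap\G_\gamma$ moves the shared
vertex $1$ to the vertex $g$ of the first block, and also to the vertex
$g$ of the second. So this vertex is shared, i.e.\
$g\in\G_{\beta\cap\gamma}$.

For (A2), suppose that cosets $D_1,\dots,D_m$ of
$\G_{\beta_1},\dots,\G_{\beta_m}$ form a counterexample. Then
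$\beta_i\subsetneq\alpha$ for all $i$, since $D_i$ misses
$D_{i+1}\cap D_{i+2}$. Take disjoint copies $B_i$ of the blocks $D_i$,
and for $1\leq i<m$ glue $B_i$ to $B_{i+1}$ along $D_i\cap D_{i+1}$,
which is a $(\beta_i\cap\beta_{i+1})$-block by~(A1). As no three
consecutive $D_i$ meet, no vertex is glued twice, and the result is an
$\alpha$-chain. Choose $x_i\in D_i\cap D_{i+1}$ for $i\in\Z_m$. The
element $g_i:=x_{i-1}^{-1}x_i\in\G_{\beta_i}$ moves the copy of
$x_{i-1}$ in $B_i$ to the copy of $x_i$ in~$B_i$. Hence
$g_1\cdots g_m=1$ moves a vertex of $B_1$ to a vertex of~$B_m$. This is
impossible, as these blocks are disjoint for $m\geq3$.
\end{proof}

\begin{lemma}[after Canavoi--Otto~\cite{CO}]\label{cover}
For $n\geq2$, every (finite) pointed CK-structure $\Mf,w$ is bisimilar
to a (finite) pointed Cayley structure that is $n$-acyclic and $n$-rich.
\end{lemma}

\begin{proof}
Let $E_a$ consist of $n$ \emph{spare} letters $(a,1),\dots,(a,n)$ and of
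a letter $(a,\{u,v\})$ for any two distinct $R_a$-related worlds $u,v$.
Form an $E$-graph $H$ by joining such $u,v\in W$ by an edge labelled
$(a,\{u,v\})$ and adding, for every $e\in E$, an $e$-edge on two new
vertices. The group $\G$ of Lemma~\ref{group} acts on $H$, and since
$\Mf$ is a CK-structure, the $\G_\alpha$-orbit of a world is its
$\alpha$-class. So the map $\pi\colon\G\to W$, $g\mapsto wg$, takes
$g\G_\alpha$ onto $[\pi(g)]_\alpha$.

Let $\Mf^*$ be the Cayley structure on $\G$ with propositions
$\pi^{-1}(P_i)$. It is $n$-acyclic, and finite if $\Mf$ is. The graph of
$\pi$ is a bisimulation that relates $1$ to~$w$. For any $g$, the spare
letters $e\in E_a$ give $n$ distinct elements $ge$ of $g\G_a$ with
$\pi(ge)=\pi(g)$. These satisfy the same modal formulae as $g$, so
$\Mf^*$ is $n$-rich.
\end{proof}

\subsection{Structure theory for acyclic structures}

\begin{proviso}
In this subsection $\Mf$ is an acyclic structure, not necessarily a
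CK-structure.
\end{proviso}

By (A1), $R_\beta\subseteq R_\alpha$ whenever $\beta\subseteq\alpha$.

\subsubsection{Distance within a class}

\begin{definition}
Let $d_\alpha(x,y)\in\N\cup\{\infty\}$ be the least length of a walk
from $x$ to $y$ in which every step belongs to some $R_\beta$ with
$\beta\subsetneq\alpha$. Write $x\approx_\alpha y$ if $d_\alpha(x,y)$ is
finite, and call $x$ and $y$ \emph{$\alpha$-far} otherwise.
\end{definition}

For every $k\in\N$ the condition $d_\alpha(x,y)>k$ is first-order. The
equivalence relation $\approx_\alpha$ refines $R_\alpha$, and is
equality if $|\alpha|\leq1$. In a CK-structure it coincides with
$R_\alpha$ if $|\alpha|\geq2$, but in an ultraproduct of CK-structures
it may be finer.

Call a class $D$ \emph{small} for an $\alpha$-class $C$ if all worlds in
$D\cap C$ are $\approx_\alpha$-equivalent. Every $\alpha$-class other
than $C$ is small for~$C$. So is every $\gamma$-class with
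$\alpha\not\subseteq\gamma$, by~(A1). Our only use of (A2) is to show
that a detour through small classes cannot join $\alpha$-far worlds
of~$C$.

\begin{lemma}[detours]\label{detour}
Let $x,y$ lie in an $\alpha$-class~$C$. If there is a walk
$x=x_0,\dots,x_m=y$ with $x_{i-1},x_i\in D_i$ for classes $D_i$ that are
small for $C$, then $x\approx_\alpha y$.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m\leq1$ being clear. For $m\geq2$,
(A2) yields a world $z$ in three cyclically consecutive members of
$C,D_1,\dots,D_m$.
\begin{itemize}
\item[--] If $z\in D_{i-1}\cap D_i\cap D_{i+1}$ with $1<i<m$, replace
  $x_{i-1},x_i$ by $z$ to shorten the walk.
\item[--] If $z\in C\cap D_1\cap D_2$, then $x\approx_\alpha z$ as $D_1$
  is small, and $z\approx_\alpha y$ by the shorter walk
  $z,x_2,\dots,x_m$. The case $z\in D_{m-1}\cap D_m\cap C$ is symmetric.
\item[--] If $z\in D_m\cap C\cap D_1$, then
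  $x\approx_\alpha z\approx_\alpha y$ as $D_1$ and $D_m$ are
  small.\qedhere
\end{itemize}
\end{proof}

\subsubsection{Free trees}

\begin{definition}
A \emph{free tree} in $\Mf$ is a finite sequence $z_0,\dots,z_k$ of
worlds, with a \emph{parent index} $p(j)<j$ and a \emph{label}
$\alpha_j\subseteq\Gamma$ for each $j\geq1$, such that
\[
z_j\in[z_{p(j)}]_{\alpha_j}
\quad\text{and}\quad
z_j\text{ is $\alpha_j$-far from each of }z_0,\dots,z_{j-1}.
\]
An \emph{extension} of a free tree is a free tree obtained by appending
further worlds, with their parent indices and labels.
\end{definition}

The $z_j$ are necessarily distinct and the labels non-empty. We regard
the $z_j$ as the nodes of a tree in which an edge labelled $\alpha_j$
joins $z_j$ to its parent~$z_{p(j)}$.

\begin{lemma}[labels]\label{labels}
Two nodes of a free tree are $R_\beta$-related if, and only if, every
label on the tree path between them is a subset of~$\beta$.
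\end{lemma}

\begin{proof}
``If'' follows from transitivity. Suppose now that the ends of a tree
path are $R_\beta$-related but some label on it is not contained
in~$\beta$. Let $\alpha$ be maximal under inclusion among these labels,
and let $C$ be the $\alpha$-class of some edge of the path with
label~$\alpha$. Call an edge of the path \emph{critical} if it has label
$\alpha$ and lies in~$C$.

Close the path to a cycle, possibly of length~$2$, by one new edge
labelled~$\beta$. No label on this cycle properly contains~$\alpha$. So
a non-critical edge with label $\gamma$ either has
$\alpha\not\subseteq\gamma$, or has $\gamma=\alpha$ and lies
outside~$C$. In both cases its $\gamma$-class is small for~$C$.

Among the endpoints of critical edges, let $z$ be the one that comes
last in the sequence $z_0,\dots,z_k$. Then the only critical edge at $z$
is the edge to its parent, and so $z$ is $\alpha$-far from all earlier
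nodes. Leave $z$ along the other edge of the cycle, and continue until
you first reach an endpoint $z'$ of a critical edge. This happens at the
parent of $z$ at the latest, so $z'\neq z$, and $z'$ is earlier
than~$z$. Both lie in $C$, and the walk used no critical edge.
Lemma~\ref{detour} gives $z\approx_\alpha z'$, a contradiction.
\end{proof}

\begin{lemma}[extension]\label{extension}
If a world $y$ is $R_\alpha$-related to a node of a free tree, for some
$\alpha$, then some extension of the tree contains~$y$.
\end{lemma}

\begin{proof}
We use induction on~$|\alpha|$. For $\alpha=\emptyset$, $y$ is already a
node. If $y$ is $\alpha$-far from all nodes, append it with
label~$\alpha$. Otherwise some node is joined to $y$ by a finite walk
whose steps belong to relations $R_\beta$ with $\beta\subsetneq\alpha$.
Apply the induction hypothesis to the worlds of this walk, one after the
other.
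\end{proof}

\subsubsection{Freeness}

It remains to find far worlds with a prescribed modal theory. For this
it is enough to keep walking while the agents take turns.

\begin{lemma}[freeness]\label{free}
Let $\Mf$ be acyclic, rich and $\omega$-saturated. Let $x$ be a world,
$Z$ a finite set of worlds and $\alpha\neq\emptyset$. Let $\Psi$ be a
non-empty set of modal formulae, closed under conjunction, such that
$\Diamond_\alpha\psi$ holds at $x$ for all $\psi\in\Psi$. Then some
$y\in[x]_\alpha$ satisfies $\Psi$ and is $\alpha$-far from every world
in~$Z$.
\end{lemma}

\begin{proof}
By saturation it suffices to find, for given $\psi\in\Psi$ and $k\in\N$,
a world $y\in[x]_\alpha$ that satisfies $\psi$ and has $d_\alpha(y,z)>k$
for all $z\in Z$.

Let $a_1,a_2,\dots$ run through $\alpha$ cyclically, with
period~$|\alpha|$. Choose $y_0\in[x]_\alpha$ satisfying~$\psi$. By
richness we can continue with worlds $y_j\in[y_{j-1}]_{a_j}$ so that all
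$y_j$ are distinct and satisfy~$\psi$. They all lie in $[x]_\alpha$.
Since $\approx_a$ is equality, each path $y_0,\dots,y_j$ is a free tree
with labels $\{a_1\},\dots,\{a_j\}$. We claim that
\[
j-i\;\leq\;|\alpha|\cdot d_\alpha(y_i,y_j)\qquad\text{for }i<j.
\tag{$*$}
\]

If the distance is finite, take a walk that realises it. By
Lemma~\ref{extension}, extend $y_0,\dots,y_j$ to a free tree that
contains all worlds of this walk. Replace each step of the walk by the
tree path between its ends. Together these paths lead from $y_i$ to
$y_j$ in a tree, so they cover all $j-i$ edges of the path
$Y=y_i,\dots,y_j$. By Lemma~\ref{labels}, each of them omits some agent
of $\alpha$ from all its labels, and so cannot contain $|\alpha|$
consecutive edges of~$Y$. As two paths in a tree meet in a subpath, if
at all, each contains fewer than $|\alpha|$ edges of~$Y$. This
proves~$(*)$.

If $y_i$ and $y_j$ are both within $d_\alpha$-distance $k$ of the same
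world $z$, then $|j-i|\leq2k|\alpha|$ by~$(*)$. As $Z$ is finite, all
but finitely many $y_j$ can serve as~$y$.
\end{proof}

\section{Characterisation theorem}

\subsection{The invariant}

Say that free trees $z_0,\dots,z_k$ in $\Mf$ and $z'_0,\dots,z'_k$ in
$\Nf$ \emph{match} if they have the same parent indices and labels, and
$\Mf,z_j\equiv^\ML\Nf,z'_j$ for all~$j$.

\begin{proposition}\label{saturated}
If $\Mf$ and $\Nf$ are connected, acyclic, rich and $\omega$-saturated,
then
\[
\Mf,w\equiv^\ML\Nf,v\quad\Rightarrow\quad\Mf,w\equiv\Nf,v.
\]
\end{proposition}

\begin{proof}
Consider the maps $z_j\mapsto z'_j$ between matching free trees. They
preserve the basic propositions, and so are partial isomorphisms by
Lemma~\ref{labels}. One of them is $w\mapsto v$. By symmetry it remains
to extend any such map to a given world $y$ of~$\Mf$.

Since $\Mf$ is connected, Lemma~\ref{extension} extends the tree in
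$\Mf$ to one that contains~$y$. We copy the new nodes in order. Let
$z_j$ be the next one, and $\Psi$ the set of modal formulae true
at~$z_j$. For $\psi\in\Psi$, the formula $\Diamond_{\alpha_j}\psi$ holds
at $z_{p(j)}$ and hence at~$z'_{p(j)}$. Lemma~\ref{free} provides a
world $z'_j\in[z'_{p(j)}]_{\alpha_j}$ that satisfies $\Psi$ and is
$\alpha_j$-far from $z'_0,\dots,z'_{j-1}$. So $z_0,\dots,z_j$ and
$z'_0,\dots,z'_j$ are again matching free trees.
\end{proof}

\subsection{Upgrading and characterisation}

\begin{theorem}[upgrading]\label{upgrading}
For every $q\in\N$ there is an $n\geq2$ such that, for all connected,
$n$-acyclic and $n$-rich structures $\Mf$ and $\Nf$,
\[
\Mf,w\equiv^\ML_n\Nf,v\quad\Rightarrow\quad\Mf,w\equiv_q\Nf,v.
\]
\end{theorem}

\begin{proof}
Otherwise there is a counterexample $\Mf_n,w_n$ and $\Nf_n,v_n$ for
every $n\geq2$. Up to equivalence there are only finitely many formulae
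$\phi(x)$ of rank at most $q$, so one of them is true in $\Mf_n,w_n$ and
false in $\Nf_n,v_n$ for all $n$ in an infinite set~$S$. Let $\Mf,w$ and
$\Nf,v$ be the ultraproducts of the two sequences over a non-principal
ultrafilter on~$S$. They are $\omega$-saturated. Each axiom for
connectedness, acyclicity or richness holds in all but finitely many
factors, and each modal formula has the same truth value at $w_n$ and
$v_n$ for all but finitely many~$n$. By \L o\'s's theorem, $\Mf$ and
$\Nf$ are connected, acyclic and rich structures with
$\Mf,w\equiv^\ML\Nf,v$, while $\phi$ holds at $w$ and fails at~$v$. This
contradicts Proposition~\ref{saturated}.
\end{proof}

We obtain Theorem~\ref{main}, together with the variant for Cayley
structures that is also stated in~\cite{CO}.

\begin{theorem}[main theorem]
Let $\mathcal C$ be the class of all CK-structures, of all finite
CK-structures, of all Cayley structures, or of all finite Cayley
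structures. A first-order formula $\phi(x)$ is $\sim$-invariant over
$\mathcal C$ if, and only if, it is equivalent over $\mathcal C$ to a
formula of $\MLCK$.
\end{theorem}

\begin{proof}
Modal formulae are first-order and $\sim$-invariant. Conversely, let
$\phi$ be $\sim$-invariant over $\mathcal C$ and of quantifier rank~$q$.
Take $n$ from Theorem~\ref{upgrading}, and let
$\Mf,w\equiv^\ML_n\Nf,v$ with $\Mf,\Nf\in\mathcal C$. Lemma~\ref{cover}
provides bisimilar companions $\Mf^*,w^*$ and $\Nf^*,v^*$ in
$\mathcal C$ that are connected, $n$-acyclic and $n$-rich. They are
still $\equiv^\ML_n$-equivalent, so that
\[
\Mf,w\;\sim\;\Mf^*,w^*\;\equiv_q\;\Nf^*,v^*\;\sim\;\Nf,v.
\]
Each of these three steps preserves~$\phi$. Over $\mathcal C$,
therefore, $\phi$ defines a union of $\equiv^\ML_n$-classes. There are
finitely many such classes and each is defined by a modal formula, so
$\phi$ is equivalent to a finite disjunction of modal formulae.
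\end{proof}

\begin{remark}
The game in~\cite{CO} gives a recursion for the modal depth in terms of
the sizes of convex closures, whereas the ultraproduct gives no explicit
bound. A suitable $n$ can still be computed from~$q$. For fixed $n$ and
$q$, the implication in Theorem~\ref{upgrading} says that a first-order
sentence about pairs of pointed structures follows from an effectively
given set of axioms. One may therefore search simultaneously for $n$ and
a formal proof.
\end{remark}

\end{document}
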